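\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\ov}{\overline}
\newcommand{\ep}{\epsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\allowdisplaybreaks

\begin{document}
\title{On global solutions to the three-dimensional compressible MHD system without resistivity for axisymmetric flows with toroidal magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Cauchy problem for the viscous compressible magnetohydrodynamic (MHD) equations without resistivity in $\R^3$. For axisymmetric data with a toroidal magnetic field, we construct global weak solutions of finite energy for every adiabatic exponent $\gamma>\frac32$. The data may be large, discontinuous and unbounded. Swirl and vacuum are allowed, the field may change sign, and the equations hold in the whole space, including the axis. The ratio of the field to the density must have two finite moments, but it need not be bounded. The earlier multi-dimensional theory for large data concerns planar flows with straight field lines, where the Lorentz force is a gradient. Here the field lines are curved, and their tension pinches the fluid toward the axis. The proof combines the variable reduction and domain separation used by Wen for two-fluid flows with two weighted estimates. These estimates show that the stresses do not concentrate on the axis and that no mass passes through it.
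\end{abstract}

{\bf\noindent Keywords.} Compressible MHD; zero resistivity; global weak solution; large initial data; Z-pinch.

\tableofcontents

\section{Introduction}
\subsection{Background and motivation}

A viscous, isentropic and perfectly conducting gas in $\R^3$ is governed by
\begin{equation}\label{MHD}
\begin{cases}
\rho_t+\dv(\rho u)=0,\\
(\rho u)_t+\dv(\rho u\otimes u)+\nabla\rho^\gamma=\cL u+\dv(B\otimes B)-\frac12\nabla|B|^2,\\
B_t=\curl(u\times B),\qquad \dv B=0.
\end{cases}
\end{equation}
The unknowns are the density $\rho$, the velocity $u$ and the magnetic field $B$. The viscous operator is $\cL u=\mu\Delta u+(\mu+\lambda)\nabla\dv u$, with constants $\mu>0$ and $2\mu+3\lambda\ge0$. We prescribe
\begin{equation}\label{data}
(\rho,\rho u,B)|_{t=0}=(\rho_0,m_0,B_0)
\end{equation}
and the state $(\rho,u,B)=(\rho_\infty,0,0)$ at infinity, where $\rho_\infty\ge0$ is a constant.

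For $B\equiv0$, global weak solutions with large data were constructed by Lions \cite{Lions} for $\gamma\ge\frac95$ and by Feireisl, Novotn\'y and Petzeltov\'a \cite{FNP} for $\gamma>\frac32$. Smaller exponents are treated in \cite{JZ,PW} under axial symmetry and, recently, in \cite{HPZ} on the torus. Hu and Wang \cite{HW} proved existence for $\gamma>\frac32$ when the induction equation contains a resistive term. That term bounds $\nabla B$ in $L^2$ and makes the Maxwell stress compact. For \eqref{MHD}, the energy only bounds this stress in $L^1$, so it may both oscillate and concentrate. What is known without resistivity can be summarized as follows.

\begin{itemize}
\item In one dimension, large strong solutions exist globally \cite{JZ1}. In two dimensions, with a field perpendicular to the plane of motion, the Lorentz force is a gradient and the field obeys a continuity equation. The system is then a two-fluid model of the type studied in \cite{VWY,NP}; see also \cite{MMMNPZ}. Li and Sun \cite{LS} obtained global weak solutions when the field is comparable to the density. Wen \cite{Wen} removed this restriction for non-negative fields. Strong solutions of a $2\frac12$-dimensional system with vacuum are studied in \cite{LLY}.

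\item When magnetic tension is present, the global theory is perturbative; see, for example, \cite{WW,TW,Zhu}. Large strong solutions can break down. Huang, Xin and Yan \cite{HXY} proved this for radial flows whose circular field lines lie in a vacuum region around the center.

\item For \emph{incompressible} fluids, Lei \cite{Lei} found a class of large global solutions in three dimensions. They are axisymmetric and without swirl, and their field is toroidal. His proof rests on the transport of $B_\theta/r$.
\end{itemize}

The configuration considered by Lei is the Z-pinch of plasma physics. Its characteristic effect, the compression of the gas by the tension of the field, occurs only in the compressible case. To our knowledge, global existence for large data has remained open in that case, as it has for every class of solutions of \eqref{MHD} with curved field lines in three dimensions. We prove it here.

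\subsection{Main result}

For $v\in\R^3$, set $v_h=(v_1,v_2,0)$ and $Jv=(-v_2,v_1,0)$. Write $r=|x_h|$ and $\xi=Jx=re_\theta$, and let $R_\vartheta$ be the rotation by the angle $\vartheta$ about the $x_3$-axis. A function $f$ is \emph{axisymmetric} if $f(R_\vartheta x)=f(x)$. A vector field $v$ is axisymmetric if $v(R_\vartheta x)=R_\vartheta v(x)$, so that swirl is allowed. A \emph{toroidal} field has the form $B=n\xi$ with an axisymmetric function $n$. For axisymmetric flows with toroidal field, \eqref{MHD} becomes
\begin{equation}\label{red}
\begin{cases}
\rho_t+\dv(\rho u)=0,\qquad n_t+\dv(nu)=0,\\
(\rho u)_t+\dv(\rho u\otimes u)+\nabla\big(\rho^\gamma+\frac12r^2n^2\big)+n^2x_h=\cL u;
\end{cases}
\end{equation}
see Lemma \ref{le:red}. The term $n^2x_h$, of size $|B|^2/r$, is the magnetic tension. Formally, the ratio $s=n/\rho$ is constant along particle paths.

The energy is
\[
E=\int_{\R^3}\Big(\frac12\rho|u|^2+H(\rho)+\frac12|B|^2\Big)dx,\qquad
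H(z)=\frac{z^\gamma-\rho_\infty^\gamma-\gamma\rho_\infty^{\gamma-1}(z-\rho_\infty)}{\gamma-1}.
\]
We take axisymmetric $\rho_0\ge0$, $m_0$ and $s_0$, and put $n_0=\rho_0s_0$ and $B_0=n_0\xi$. We assume that $m_0=0$ on $\{\rho_0=0\}$ and that
\begin{equation}\label{H1}
E_0:=\int_{\R^3}\Big(\frac{|m_0|^2}{2\rho_0}+H(\rho_0)+\frac12|B_0|^2\Big)dx<\infty,\qquad \rho_0\in L^1(\R^3)\ \text{ if }\rho_\infty=0.
\end{equation}
We also assume that
\begin{equation}\label{H2}
\int_{\R^3}\rho_0\big(s_0^2+|s_0|^k\big)dx<\infty\quad\text{for some }k>\frac{4\gamma-3}{2\gamma-3}.
\end{equation}
Let $D^{1,2}=\{v\in L^6(\R^3):\nabla v\in L^2(\R^3)\}$.

\begin{definition}\label{def}
A triple $(\rho,u,B)$ with $\rho\ge0$ is a global finite-energy weak solution of \eqref{MHD}--\eqref{data} if, for every $T>0$:
\begin{itemize}
\item $u\in L^2(0,T;D^{1,2})$ and, for a.e.\ $t\in(0,T)$,
\begin{equation}\label{EI}
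E(t)+\int_0^t\!\!\int_{\R^3}\big(\mu|\nabla u|^2+(\mu+\lambda)|\dv u|^2\big)\le E_0;
\end{equation}
\item \eqref{MHD}--\eqref{data} hold against all test functions in $C_c^\infty([0,T)\times\R^3)$;
\item for every $b\in C^1([0,\infty))$ with compactly supported derivative,
\begin{equation}\label{ren}
b(\rho)_t+\dv(b(\rho)u)+(\rho b'(\rho)-b(\rho))\dv u=0
\end{equation}
holds in the sense of distributions.
\end{itemize}
\end{definition}

The test functions need not be symmetric, and they need not vanish on the axis.

\begin{theorem}\label{main}
Let $\gamma>\frac32$ and assume \eqref{H1}--\eqref{H2}. Then \eqref{MHD}--\eqref{data} has a global finite-energy weak solution, which is axisymmetric and has a toroidal field $B=\rho s\xi$. The field is frozen into the fluid in the sense that, for every $g\in C_c^\infty(\R\setminus\{0\})$,
\begin{equation}\label{frozen}
\int_{\R^3}\rho g(s)(t)\,dx=\int_{\R^3}\rho_0g(s_0)\,dx\quad\text{for a.e. }t>0.
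\end{equation}
Moreover, for all compact $K\subset\R^3$, $T>0$, $0<\alpha<1$ and $0<\theta<\frac\gamma3$,
\begin{equation}\label{extra}
\int_0^T\!\!\int_K\Big(\frac{|B|^2}{r}+\frac{\rho^\gamma}{r^\alpha}+r\rho^{\gamma+\theta}\Big)dx\,dt<\infty.
\end{equation}
\end{theorem}

\begin{remark}
The range of $\gamma$ is the same as in the resistive theory \cite{HW}. It includes the value $\frac53$, for which \eqref{H2} asks for $k>11$. A toroidal field satisfies $|B_0|/r\le|\nabla B_0|$. Hence, if $\inf\rho_0>0$, condition \eqref{H2} holds whenever $\nabla B_0\in L^2\cap L^k$, and in particular for every toroidal $B_0\in H^3$.
\end{remark}

\begin{remark}
Theorem \ref{main} does not cover fields with a poloidal component, nor data whose field is non-zero in a vacuum region, such as those of \cite{HXY}. We do not claim that the bound on $k$ is optimal.
\end{remark}

The starting point of the proof is the method of Wen \cite{Wen}, which builds on the work of Vasseur, Wen and Yu \cite{VWY}. One first proves compactness of the ratio of two transported densities and freezes that ratio in the pressure. One then applies monotonicity in the remaining variable on subsets where the frozen pressure is integrable, and lets these subsets exhaust the domain. Lemma \ref{le:vr} is the version that we need. The method requires an equi-integrable pressure, and also square integrable densities, so that the limit equations can be renormalized. The axis obstructs both requirements.

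\begin{itemize}
\item The usual multiplier $\nabla\Delta^{-1}\rho^\theta$ gives no estimate, since it pairs the singular force $|B|^2/r$ with a function that is merely bounded. We multiply it by $r$. This weight removes the singularity. It is also exactly the weight with which axisymmetric functions obey the two-dimensional Sobolev inequality. We obtain $r\rho^{\gamma+\theta}\in L^1_{\loc}$ for all $\theta<\frac\gamma3$, and then $|B|^2/r\in L^1_{\loc}$ by \eqref{H2}. Note that $\frac{4\gamma}{3}>2$ precisely when $\gamma>\frac32$.

\item For $\gamma<2$, this does not put $\rho$ in $L^2$ near the axis. Particles with different values of $s$ might reach the axis and mix there. But the tension is now integrable, so we can use a radial multiplier, of a kind familiar from the symmetric Navier--Stokes theory \cite{JZ,PW}. It shows that the mass flux through the cylinder $\{r=\sigma\}$ tends to zero, on average, with $\sigma$. Renormalization away from the axis is therefore enough.
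\end{itemize}

Section \ref{s2} collects the tools. In Section \ref{s3} we solve a system with artificial viscosity and artificial pressure in a ball, and in Section \ref{s4} we remove the artificial viscosity. These two steps follow \cite{FNP,Wen}. Section \ref{s5} contains the estimates near the axis and the final limit.

\section{Some auxiliary tools}\label{s2}

A bar denotes a weak limit in $L^1_{\loc}$, and we pass to subsequences without relabeling. An equation or inequality \emph{with an initial value} in an open set $\cO\subset\R^3$ is tested against functions in $C_c^\infty([0,T)\times\cO)$. We write $\nu=2\mu+\lambda$.

\begin{lemma}\label{le:red}
Let $(\rho,n,u)$ be an axisymmetric distributional solution of \eqref{red} in $\R^3$ with axisymmetric initial value $(\rho_0,n_0,m_0)$. Suppose that $nu$, $rn^2$ and the other terms of the weak formulation are locally integrable. Then $(\rho,u,n\xi)$ solves \eqref{MHD}--\eqref{data} in the sense of distributions.
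\end{lemma}

\begin{proof}
No term of either weak formulation changes when a test field $\varphi$ is replaced by its average $\frac1{2\pi}\int_0^{2\pi}R_\vartheta^{-1}\varphi(R_\vartheta x)\,d\vartheta$. We may thus take $\varphi$ axisymmetric, so that $(\xi\cdot\nabla)\varphi=J\varphi$. For $B=n\xi$ this gives
\[
B\otimes B:\nabla\varphi=n^2\,x_h\cdot\varphi,\qquad
(u\times B)\cdot\curl\varphi=n\,u\cdot\nabla(\xi\cdot\varphi).
\]
The first identity matches the two momentum equations. By the second, the induction equation is the equation for $n$ tested with $\xi\cdot\varphi$. Finally, $\dv B=\xi\cdot\nabla n=0$.
\end{proof}

The next inequality is a classical consequence of the Hardy and Sobolev inequalities.

\begin{lemma}\label{le:sob}
Let $1<a<2$ and $\frac1m=\frac1a-\frac12$. If $v\in L^{3a/(3-a)}(\R^3)$ is axisymmetric and $\nabla v\in L^a(\R^3)$, then
\begin{equation}\label{sob1}
\|r^{1/2}v\|_{L^m(\R^3)}\le C\|\nabla v\|_{L^a(\R^3)}.
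\end{equation}
Consequently, for axisymmetric $u\in D^{1,2}$, compact $K$ and $q<\infty$,
\begin{equation}\label{sob2}
\|r^{1/2}u\|_{L^q(K)}\le C(K,q)\|\nabla u\|_{L^2(\R^3)}.
\end{equation}
\end{lemma}

\begin{proof}
By passing to $|v|$ and approximating, we may assume that $v$ is scalar, smooth and compactly supported. Since $a<2$, Hardy's inequality in each horizontal plane gives $\|v/r\|_{L^a}\le C\|\nabla v\|_{L^a}$. The function $V=r^{1/a}v$ on the half-plane $\{r>0\}$ therefore satisfies $\|\nabla V\|_{L^a(dr\,dx_3)}\le C\|\nabla v\|_{L^a(\R^3)}$. The planar Sobolev inequality bounds $\|V\|_{L^m(dr\,dx_3)}$, which is a constant multiple of the left side of \eqref{sob1}. To get \eqref{sob2}, multiply $u$ by a radial cut-off and take $a$ close to $2$.
\end{proof}

We use the theory of DiPerna and Lions \cite{DL} in the following form.

\begin{lemma}\label{le:DL}
Let $u\in L^2(0,T;H^1_{\loc}(\cO))$, let $\rho\ge0$ and $Z$ belong to $L^2_{\loc}([0,T]\times\cO)$, and let $h\in L^1_{\loc}([0,T]\times\cO)$. Suppose that
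\[
\rho_t+\dv(\rho u)=0,\qquad Z_t+\dv(Zu)=h,
\]
with locally integrable initial values $\rho_0,Z_0$.

{\rm(i)} Equation \eqref{ren} holds, with initial value $b(\rho_0)$, if $b\in C^1$ has a bounded derivative. It also holds for $b(z)=z\log z$ if $\rho_0\log\rho_0\in L^1_{\loc}$.

{\rm(ii)} Let $g\in C^1(\R)$, with $g(z)$, $g'(z)$ and $zg'(z)$ bounded. Set $W=\rho g(Z/\rho)$, and $W=0$ where $\rho=0$. If $h=0$, then $W_t+\dv(Wu)=0$. If $h\le0$ and $g'\ge0$, then $W_t+\dv(Wu)\le0$. In both cases the initial value is $\rho_0g(Z_0/\rho_0)$.
\end{lemma}

\begin{proof}
By the commutator lemma of \cite{DL}, the spatial mollifications of $\rho$ and $Z$ solve the same equations up to errors that vanish in $L^1_{\loc}$. The chain rule therefore holds for $C^1$ functions of $(\rho,Z)$ with bounded gradient. This gives (i), the case $z\log z$ following by approximation.

For (ii), the function $G(\rho,Z)=\rho g(Z/\rho)$ is homogeneous of degree one and has bounded gradient. Hence $W_\kappa=G(\rho+\kappa,Z)$, with $\kappa>0$, satisfies
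\[
\partial_tW_\kappa+\dv(W_\kappa u)=\kappa\,\partial_\rho G(\rho+\kappa,Z)\dv u+g'\Big(\frac{Z}{\rho+\kappa}\Big)h .
\]
Let $\kappa\to0$.
\end{proof}

We recall two facts from \cite[Theorems 10.19 and 10.20]{FN}, valid whenever the weak limits exist. If $F$ and $G$ are continuous and non-decreasing, then
\begin{equation}\label{mono}
\ov{F(\rho)G(\rho)}\ge\ov{F(\rho)}\;\ov{G(\rho)}\quad\text{a.e.}
\end{equation}
If $F$ is strictly convex and $\rho_j\rightharpoonup\rho$, then $\ov{F(\rho)}\ge F(\rho)$, and $\rho_j\to\rho$ in measure on every bounded set on which equality holds.

The following lemma adapts the variable reduction of \cite{VWY,Wen} and the domain separation of \cite[Lemma 5.2]{Wen} to a signed and unbounded ratio.

\begin{lemma}\label{le:vr}
Let $\rho_j\ge0$, $n_j=\rho_js_j$ and $w_j=\rho_js_j^2$ converge weakly in $L^1_{\loc}([0,T]\times\R^3)$ to $\rho$, $n$ and $w$. Set $s=n/\rho$ where $\rho>0$, and $s=0$ elsewhere. Then $n=\rho s$ and $\rho s^2\le w$. Assume in addition that
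\begin{equation}\label{vrh}
\limsup_{j\to\infty}\int_0^T\!\!\int_{\R^3}\rho_js_j^2\le\int_0^T\!\!\int_{\R^3}\rho s^2<\infty .
\end{equation}
For a compact set $Q\subset[0,T]\times\R^3$, let $Q_M=Q\cap\{|s|\le M\}$. Then
\begin{equation}\label{vr1}
n_j-s\rho_j\to0\quad\text{in }L^1(Q_M)\text{ for every }M.
\end{equation}
Suppose further that $\rho_j$ and $n_j$ are bounded in $L^p(Q)$, that $F$ is continuous and non-decreasing, and that $F(\rho_j)$ is bounded in $L^q(Q)$, where $\frac2p+\frac1q<1$. Then
\begin{equation}\label{vr2}
\ov{n^2F(\rho)}\ge\ov{n^2}\;\ov{F(\rho)}\quad\text{a.e. in }Q.
\end{equation}
\end{lemma}

\begin{proof}
For each rational $a$, the inequality $w_j-2an_j+a^2\rho_j\ge0$ passes to the limit. Thus $n^2\le\rho w$ a.e., which proves the first assertion. Under \eqref{vrh} we must have $w=\rho s^2$. Since $s$ is bounded on $Q_M$,
\[
\int_{Q_M}\rho_j(s_j-s)^2=\int_{Q_M}(w_j-2sn_j+s^2\rho_j)\to\int_{Q_M}(w-\rho s^2)=0.
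\]
The Cauchy--Schwarz inequality now gives \eqref{vr1}.

On $Q_M$, the frozen quantity $s\rho_j$ is bounded in $L^p$. By interpolation, $n_j^2-s^2\rho_j^2$ and $(n_j^2-s^2\rho_j^2)F(\rho_j)$ tend to zero in $L^1(Q_M)$. Using \eqref{mono}, we find that, a.e.\ in $Q_M$,
\[
\ov{n^2F(\rho)}=s^2\,\ov{\rho^2F(\rho)}\ge s^2\,\ov{\rho^2}\;\ov{F(\rho)}=\ov{n^2}\;\ov{F(\rho)}.
\]
The sets $Q_M$ exhaust $Q$, so \eqref{vr2} follows.
\end{proof}

The last tool is Lions' identity for the effective viscous flux, in the form of \cite[Lemma 4.2]{FNP}. Let $T_M(z)=MT(z/M)$, where $T$ is smooth and concave, $T(z)=z$ for $z\le1$, and $T(z)=2$ for $z\ge3$.

\begin{lemma}\label{le:flux}
Let $\gamma>\frac32$. Suppose that $(\rho_j,u_j)$ satisfy the continuity equation, its renormalized form \eqref{ren}, and
\[
(\rho_ju_j)_t+\dv(\rho_ju_j\otimes u_j)+\nabla P_j=\cL u_j+F_j
\]
in $(0,T)\times\cO$. Suppose that, locally in $\cO$, the sequence $\rho_j$ is bounded in $L^\infty_tL^\gamma_x$, $\sqrt{\rho_j}u_j$ in $L^\infty_tL^2_x$, $u_j$ in $L^2_tH^1_x$, and $P_j,F_j$ in $L^l_{t,x}$ for some $l>1$. If $u_j\rightharpoonup u$, then
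\[
\nu\big(\ov{T_M(\rho)\dv u}-\ov{T_M(\rho)}\dv u\big)=\ov{P\,T_M(\rho)}-\ov{P}\;\ov{T_M(\rho)}\quad\text{a.e.}
\]
\end{lemma}

\begin{proof}
Let $\phi\in C_c^\infty((0,T)\times\cO)$, and let $\chi\in C_c^\infty(\cO)$ equal one on the spatial support of $\phi$. Put $\psi_j=\nabla\Delta^{-1}(\chi T_M(\rho_j))$. By \eqref{ren}, $\chi T_M(\rho_j)$ converges in $C([0,T];L^q_{\rm weak})$ for every $q<\infty$. Hence $\psi_j$ converges locally uniformly to $\psi=\nabla\Delta^{-1}(\chi\ov{T_M(\rho)})$.

Test the momentum equation with $\phi\psi_j$, and its weak limit with $\phi\psi$. Apart from the main term $\iint\phi P_jT_M(\rho_j)$, the functions $P_j$ and $F_j$ occur only in $\iint(P_j\nabla\phi+\phi F_j)\cdot\psi_j$, which converges to the corresponding limit term. The inertial and viscous terms are those of \cite[Lemma 4.2]{FNP}, whose treatment uses only the stated bounds and $\gamma>\frac32$.
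\end{proof}

\section{Solutions of a regularized system}\label{s3}

\subsection{Regularized data and a formal energy estimate}

Fix $\beta>\max\{4,\gamma\}$. For $j\in\mathbb N$, let $\Omega_j=\{|x|<j+2\}$. We construct smooth data on $\Omega_j$ in three steps. First, we replace $(\rho_0,n_0,m_0)$ by $(\rho_\infty,0,0)$ outside the set
\[
\{|x|\le j,\ \rho_0\le j,\ |s_0|\le j,\ |m_0|\le j\rho_0\}.
\]
Next, we mollify with a radial kernel of width $\sigma_j<1$. Finally, we add $\sigma_j$ to the density. The resulting data $(\rho_{0,j},n_{0,j},m_{0,j})$ are axisymmetric and constant near $\partial\Omega_j$, and they satisfy
\[
\rho_{0,j}>0,\qquad |n_{0,j}|\le j\rho_{0,j}.
\]
Write $s_{0,j}=n_{0,j}/\rho_{0,j}$. The functions $|m|^2/\rho$ and $|n|^l/\rho^{l-1}$, $l>1$, are convex and are non-increasing in $\rho$. Jensen's inequality therefore gives
\begin{equation}\label{d1}
\int_{\Omega_j}\rho_{0,j}|s_{0,j}|^l\le\int_{\R^3}\rho_0|s_0|^l,\qquad l=2,k,
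\end{equation}
and the analogous bound for the kinetic energy. Let
\[
\mathcal E_j=\int_{\Omega_j}\Big(\frac12\rho|u|^2+H(\rho)+\frac12r^2n^2+\frac{\delta_j}{\beta-1}\rho^\beta\Big)dx .
\]
The truncated data are bounded. We can thus choose first $\sigma_j\to0$ and then $\delta_j\to0^+$ so small that
\begin{equation}\label{d2}
\limsup_{j\to\infty}\mathcal E_j(0)\le E_0,\quad \rho_{0,j}\to\rho_0\ \text{in }L^\gamma_{\loc},\quad (n_{0,j},m_{0,j})\to(n_0,m_0)\ \text{in }L^1_{\loc},
\end{equation}
and so that $\int_{\Omega_j}\rho_{0,j}$ stays bounded if $\rho_\infty=0$.

Until the end of Section \ref{s4}, the index $j$ is fixed and constants may depend on it. We write $\Omega=\Omega_j$, $\delta=\delta_j$ and
\[
P(x,\rho,n)=\rho^\gamma+\tfrac12r^2n^2+\delta\rho^\beta .
\]
For $0<\ep<1$, consider
\begin{equation}\label{app}
\begin{cases}
\rho_t+\dv(\rho u)=\ep\Delta\rho,\qquad n_t+\dv(nu)=\ep\Delta n,\\
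(\rho u)_t+\dv(\rho u\otimes u)+\nabla P+n^2x_h+\ep(\nabla\rho\cdot\nabla)u=\cL u
\end{cases}
\end{equation}
in $\Omega$, with the above data. On $\partial\Omega$ we impose $u=0$ and homogeneous Neumann conditions for $\rho$ and $n$.

Let the solution be smooth, with $\rho>0$. The functions $j\rho\pm n$ solve the same linear parabolic equation as $\rho$. The maximum principle and a direct computation give
\begin{equation}\label{mp}
|n|\le j\rho,\qquad \frac{d}{dt}\int_\Omega\frac{n^2}{\rho}=-2\ep\int_\Omega\rho\Big|\nabla\frac n\rho\Big|^2\le0.
\end{equation}
Multiplying the equation for $n$ by $r^2n$, we obtain
\[
\frac{d}{dt}\int_\Omega\frac{r^2n^2}{2}=\int_\Omega\Big(n^2x_h\cdot u-\frac{r^2n^2}{2}\dv u\Big)-\ep\int_\Omega\big(r^2|\nabla n|^2+2n\,x_h\cdot\nabla n\big).
\]
The first integral on the right cancels the work of the magnetic terms in the momentum equation. The last term is at most $\ep\int_\Omega n^2\le\ep j^2\int_\Omega\rho^2$. Hence
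\begin{equation}\label{en}
\frac{d\mathcal E_j}{dt}+\int_\Omega\big(\mu|\nabla u|^2+(\mu+\lambda)|\dv u|^2+\ep\delta\beta\rho^{\beta-2}|\nabla\rho|^2\big)\le C\ep(1+\mathcal E_j).
\end{equation}
By Gronwall's lemma, $\rho$ and $n$ are bounded in $L^\infty(0,T;L^4)$. Multiplying their equations by $\rho$ and $n$, respectively, then yields
\begin{equation}\label{grad}
\ep\int_0^T\!\!\int_\Omega(|\nabla\rho|^2+|\nabla n|^2)\le C.
\end{equation}

\subsection{The Faedo--Galerkin scheme}

\begin{proposition}\label{pr:eps}
Problem \eqref{app} has a global axisymmetric weak solution $(\rho_\ep,n_\ep,u_\ep)$. It satisfies \eqref{grad} and the time-integrated forms of \eqref{mp} and \eqref{en}. Moreover $\rho_\ep\in L^{\beta+1}((0,T)\times\Omega)$, and the two parabolic equations hold a.e.
\end{proposition}

\begin{proof}
We use the construction of \cite[Section 2]{FNP}. The Dirichlet Laplacian commutes with rotations, so the axisymmetric fields in $L^2(\Omega)$ have a basis of eigenfields. Let $X_N$ be the span of the first $N$ of them.

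For $u\in C([0,T];X_N)$, the two Neumann problems have unique classical solutions, with $\rho>0$. By uniqueness these are axisymmetric, and both depend on $u$ in a locally Lipschitz way \cite[Lemma 2.2]{FNP}. The projection of the momentum equation onto $X_N$ is therefore locally solvable by a contraction argument. Estimates \eqref{mp}--\eqref{grad} hold for these solutions and make them global.

By \eqref{en} and Sobolev's inequality, $\rho_N$ is bounded in $L^{\beta+1}((0,T)\times\Omega)$ for fixed $\ep$, and so is $n_N$. By \eqref{grad} and the Aubin--Lions lemma, both sequences converge strongly in $L^2$. The only terms absent from \cite{FNP} are $r^2n_N^2$ and $n_N^2x_h$, and these converge in $L^1$. The remaining terms, and the regularity of the parabolic equations, are handled as in that paper. The estimates persist by lower semicontinuity. The momentum equation is obtained for axisymmetric test fields, and hence for all test fields by averaging.
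\end{proof}

\section{Removal of the artificial viscosity}\label{s4}

\subsection{The limit $\ep\to0$}

\begin{lemma}
The family $\rho_\ep$ is bounded in $L^{\beta+1}((0,T)\times\Omega)$.
\end{lemma}

\begin{proof}
As in \cite[Lemma 3.1]{FNP}, we test with $\eta(t)\mathcal B[\rho_\ep-\langle\rho_\ep\rangle]$. Here $\eta\ge0$ is a cut-off in time, $\mathcal B$ is the Bogovskii operator, and $\langle\cdot\rangle$ is the mean over $\Omega$. This test field is uniformly bounded, since $\beta>3$. There are three new terms. The term $\frac12\iint\eta r^2n_\ep^2\rho_\ep$ has the same sign as the main one. The other two come from $\langle\rho_\ep\rangle$ and from $n_\ep^2x_h$, and they are bounded by $C\iint n_\ep^2\le C$.
\end{proof}

It follows that $\rho_\ep\to\rho$ and $n_\ep\to n$ in $C([0,T];L^\beta_{\rm weak})$ and weakly in $L^{\beta+1}$. Also $u_\ep\rightharpoonup u$ in $L^2(0,T;H^1_0)$, and $\rho_\ep u_\ep\to\rho u$ in $C([0,T];L_{\rm weak}^{2\beta/(\beta+1)})$. The terms containing $\ep$ vanish by \eqref{grad}. The limit satisfies $|n|\le j\rho$ and, after extension by zero, both continuity equations in $\R^3$. It also satisfies the momentum equation, with $\ov P$ and $\ov{n^2}$ in place of $P$ and $n^2$.

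\subsection{Identification of the pressure}

The ratio $s=n/\rho$ is bounded, so Lemma \ref{le:DL} with $\cO=\R^3$ gives
\begin{equation}\label{mom}
\int_\Omega\rho|s|^l(t)=\int_\Omega\rho_{0,j}|s_{0,j}|^l,\qquad l=2,k.
\end{equation}
Together with \eqref{mp}, this verifies \eqref{vrh}. Lemma \ref{le:vr} with $F(z)=z$ then yields $\ov{n^2\rho}\ge\ov{n^2}\rho$. The remaining part of $P$ is an increasing function of $\rho$. Hence, for every non-negative test function $\phi$,
\[
\liminf_{\ep\to0}\iint\phi\,P(x,\rho_\ep,n_\ep)\rho_\ep\ge\iint\phi\,\ov P\rho.
\]
On the other hand, by \cite[Lemma 3.2]{FNP},
\[
\lim_{\ep\to0}\iint\phi\,\big(P(x,\rho_\ep,n_\ep)-\nu\dv u_\ep\big)\rho_\ep=\iint\phi\,(\ov P-\nu\dv u)\rho .
\]
As in Lemma \ref{le:flux}, the magnetic terms do not affect the proof of this identity, because $\nabla\Delta^{-1}\rho_\ep$ converges locally uniformly. We conclude that $\ov{\rho\dv u}\ge\rho\dv u$.

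We now compare the inequality for $\int\rho_\ep\log\rho_\ep$, given by the parabolic equation, with the identity for $\int\rho\log\rho$, given by Lemma \ref{le:DL}. This yields
\[
\int_\Omega\big(\ov{\rho\log\rho}-\rho\log\rho\big)(t)\le\int_0^t\!\!\int_\Omega\big(\rho\dv u-\ov{\rho\dv u}\big)\le0.
\]
Thus $\rho_\ep\to\rho$ a.e., and $n_\ep\to n$ a.e.\ by \eqref{vr1}. The nonlinear terms are identified, and we have proved the following.

\begin{proposition}\label{pr:delta}
For each $j$ there is a global axisymmetric weak solution $(\rho_j,n_j,u_j)$ in $\Omega_j$ of
\begin{equation}\label{sysj}
\begin{cases}
\partial_t\rho_j+\dv(\rho_ju_j)=0,\qquad \partial_tn_j+\dv(n_ju_j)=0,\\
(\rho_ju_j)_t+\dv(\rho_ju_j\otimes u_j)+\nabla P_j+n_j^2x_h=\cL u_j,
\end{cases}
\end{equation}
where $P_j=\rho_j^\gamma+\frac12r^2n_j^2+\delta_j\rho_j^\beta$, with data $(\rho_{0,j},n_{0,j},m_{0,j})$. It satisfies $u_j\in L^2(0,T;H_0^1)$, $\rho_j\in L^{\beta+1}((0,T)\times\Omega_j)$, and $n_j=\rho_js_j$ with $|s_j|\le j$. The mass is conserved, \eqref{mom} holds, and for a.e.\ $t$
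\[
\mathcal E_j(t)+\int_0^t\!\!\int_{\Omega_j}\big(\mu|\nabla u_j|^2+(\mu+\lambda)|\dv u_j|^2\big)\le\mathcal E_j(0).
\]
After extension by zero, the continuity equations hold in $\R^3$, and Lemma \ref{le:DL} applies to them.
\end{proposition}

\section{Removal of the artificial pressure}\label{s5}

From now on, constants are independent of $j$. They may depend on $T$ and on a compact set $K\subset\R^3$, and $j$ is large enough for $\Omega_j$ to contain all the supports involved. Proposition \ref{pr:delta} and \eqref{d1}--\eqref{d2} give
\begin{equation}\label{unif}
\sup_{t}\Big(\int_KP_j+\int_{\R^3}\rho_j\big(|u_j|^2+s_j^2+|s_j|^k\big)\Big)+\int_0^T\!\!\int_{\R^3}|\nabla u_j|^2\le C.
\end{equation}

\subsection{Estimates near the axis}

\begin{lemma}\label{le:w1}
For $0<\theta<\frac\gamma3$,
\begin{equation}\label{w1}
\int_0^T\!\!\int_Kr\big(\rho_j^{\gamma+\theta}+\delta_j\rho_j^{\beta+\theta}\big)\le C.
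\end{equation}
\end{lemma}

\begin{proof}
We omit the index $j$. Let $\chi\ge0$ be a radial cut-off equal to one on $K$. Norms of $\rho$ and $u$ below are taken over its support. Put
\[
m=\frac\gamma\theta>3,\qquad \frac1q=1-\frac1\gamma-\frac1m .
\]
Since $\gamma>\frac32$, we have $1<q<\infty$. For $M\ge1$, define
\[
b(z)=\frac{(1+z)^\theta}{1+(1+z)^\theta/M},\qquad f=b(\rho),\qquad \psi=\nabla\Delta^{-1}(\chi f).
\]
Uniformly in $M$, we have $b(z)+z|b'(z)|\le C(1+z)^\theta$. Hence, by \eqref{unif},
\begin{equation}\label{psi}
\sup_t\big(\|\psi\|_{L^\infty}+\|\nabla\psi\|_{L^m}\big)\le C.
\end{equation}
Equation \eqref{ren} gives
\[
\psi_t=-\nabla\Delta^{-1}\dv(\chi fu)+\nabla\Delta^{-1}h,\qquad
h=fu\cdot\nabla\chi+\chi\big(f-\rho b'(\rho)\big)\dv u .
\]

Take $\eta\in C_c^\infty(0,T)$ with $0\le\eta\le1$ and $\int|\eta'|\le2$. We test the momentum equation with $\varphi=\eta\, r\chi\psi$. This is legitimate by density: $f$ is bounded, so $\nabla\varphi\in L^\infty_tL^l_x$ for all $l<\infty$ and $\varphi_t\in L^2_tL^6_x$. Since $\dv\psi=\chi f$, we obtain
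\begin{align*}
\iint\eta\, r\chi^2Pf={}&-\iint\eta P\,\psi\cdot\nabla(r\chi)+\iint n^2x_h\cdot\varphi-\iint\eta' r\chi\,\rho u\cdot\psi\\
&+\iint\big(\mu\nabla u:\nabla\varphi+(\mu+\lambda)\dv u\dv\varphi\big)\\
&-\iint\rho u\otimes u:\nabla\varphi-\iint\eta\, r\chi\,\rho u\cdot\psi_t=:\sum_{i=1}^6I_i.
\end{align*}
The terms $I_1,\dots,I_4$ are bounded by \eqref{unif} and \eqref{psi}. For $I_2$ this is due to the weight, since $|n^2x_h\cdot\varphi|\le C\chi r^2n^2$.

For $I_5$, H\"older's inequality and \eqref{sob2} give
\[
|I_5|\le C+C\int_0^T\|\rho\|_{L^\gamma}\|r^{1/2}u\|_{L^{2q}}^2\|\nabla\psi\|_{L^m}\,dt\le C .
\]

The term $I_6$ has two parts. For the first, let $\frac1l=\frac1m+\frac1{2q}$. Then $\frac1l=\frac12(1-\frac1\gamma+\frac1m)<\frac23$. The weight $r^c$ belongs to the Muckenhoupt class $A_l(\R^3)$ when $-2<c<2(l-1)$, and this range contains $c=\frac l2$. Riesz transforms are bounded on the corresponding weighted $L^l$ space \cite[Chapter V]{Stein}. Therefore
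\[
\|r^{1/2}\nabla\Delta^{-1}\dv(\chi fu)\|_{L^l}\le C\|r^{1/2}\chi fu\|_{L^l}\le C\|r^{1/2}u\|_{L^{2q}}\le C\|\nabla u\|_{L^2}.
\]
For the second part, let $\frac1a=\frac1m+\frac12$. The function $h$ is axisymmetric, and $\|h\|_{L^a}\le C\|\nabla u\|_{L^2}$. By \eqref{sob1} and the Calder\'on--Zygmund inequality,
\[
\|r^{1/2}\nabla\Delta^{-1}h\|_{L^m}\le C\|h\|_{L^a}\le C\|\nabla u\|_{L^2}.
\]
Combining the two parts, we get
\[
|I_6|\le C\int_0^T\|\rho\|_{L^\gamma}\big(\|r^{1/2}u\|_{L^{2q}}+\|r^{1/2}u\|_{L^q}\big)\|\nabla u\|_{L^2}\,dt\le C .
\]
All these bounds are independent of $M$ and $\eta$. Letting $M\to\infty$ and $\eta\uparrow1$ proves \eqref{w1}.
\end{proof}

The condition on $k$ in \eqref{H2} is equivalent to $k>2$ and $1+\frac{k}{k-2}<\frac{4\gamma}3$. We can therefore fix $p\in(2,k)$ and $\theta<\frac\gamma3$ such that
\[
p\le1+\frac{(p-1)k}{k-p}\le\gamma+\theta.
\]
By Young's inequality,
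\[
|n_j|^p=\rho_j\cdot\rho_j^{p-1}|s_j|^p\le\rho_j|s_j|^k+1+\rho_j^{\gamma+\theta}.
\]
Thus \eqref{unif} and \eqref{w1} imply
\begin{equation}\label{Lp}
\int_0^T\!\!\int_Kr\big(\rho_j^p+|n_j|^p\big)\le C.
\end{equation}
In particular, the tension $n_j^2x_h$ and the magnetic pressure $\frac12r^2n_j^2$ are bounded in $L^{p/2}((0,T)\times K)$, even if $K$ meets the axis.

\begin{lemma}\label{le:w2}
For $0<\alpha<1$,
\begin{equation}\label{w2}
\int_0^T\!\!\int_Kr^{-\alpha}\big(\rho_j|u_{j,h}|^2+P_j\big)\le C.
\end{equation}
Moreover, there is $\kappa>0$ such that, for $0<\sigma<1$,
\begin{equation}\label{w3}
\int_0^T\!\!\int_{K\cap\{r<\sigma\}}\rho_j|u_{j,h}|\le C\sigma^{1+\kappa}.
\end{equation}
\end{lemma}

\begin{proof}
We again omit $j$. Let $\omega=(r^2+\tau)^{-\alpha/2}$ with $\tau>0$, and test the momentum equation with $\varphi=\eta\chi\omega x_h$, where $\eta$ and $\chi$ are as before. We have
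\[
u\otimes u:\nabla(\omega x_h)\ge(1-\alpha)\omega|u_h|^2,\qquad \dv(\omega x_h)\ge(2-\alpha)\omega .
\]
All other terms are bounded uniformly in $\tau$. For those containing $\eta'$ or $\nabla\chi$, this follows from \eqref{unif} and $|\omega x_h|\le r^{1-\alpha}$. For the viscous term, it follows from $|\nabla\varphi|\le Cr^{-\alpha}\in L^2_{\loc}$. For the tension, it follows from \eqref{Lp}, since $|n^2x_h\cdot\varphi|\le C\chi rn^2$. Letting $\tau\to0$ and $\eta\uparrow1$ gives \eqref{w2}.

The set $S=(0,T)\times(K\cap\{r<\sigma\})$ has measure at most $C\sigma^2$. By \eqref{w2} and H\"older's inequality,
\[
\int_S\rho|u_h|^2\le C\sigma^\alpha,\qquad \int_S\rho\le C\sigma^{\frac\alpha\gamma+2-\frac2\gamma}.
\]
The Cauchy--Schwarz inequality gives \eqref{w3} with $\kappa=\frac{\alpha(\gamma+1)-2}{2\gamma}$. This is positive if we choose $\alpha\in(\frac2{\gamma+1},1)$.
\end{proof}

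\subsection{The limit $j\to\infty$}

Let $\cO=\{r>0\}$. By \eqref{w1}, $\rho_j^\gamma$ is bounded in $L^{1+\theta/\gamma}_{\loc}([0,T]\times\cO)$, and $\delta_j\rho_j^\beta\to0$ in $L^{1+\theta/\beta}_{\loc}([0,T]\times\cO)$. By \eqref{w2}, the integrals of both over $(0,T)\times(K\cap\{r<\sigma\})$ are at most $C\sigma^\alpha$. Hence, on $(0,T)\times K$,
\begin{equation}\label{equi}
\rho_j^\gamma,\ \ r^2n_j^2\ \text{ and }\ n_j^2x_h\ \text{ are equi-integrable},\qquad \delta_j\rho_j^\beta\to0\ \text{ in }L^1.
\end{equation}

Set $l=\frac{2\gamma}{\gamma+1}>\frac65$. By \eqref{unif}, both $n_j$ and $\rho_ju_j$ are bounded in $L^\infty(0,T;L^l(K))$. Using \eqref{sysj} and the Arzel\`a--Ascoli theorem, we obtain
\begin{gather*}
u_j\rightharpoonup u\ \text{ in }L^2(0,T;D^{1,2}),\qquad \rho_j\to\rho\ \text{ in }C([0,T];L^\gamma_{\rm weak}(K)),\\
(n_j,\rho_ju_j)\to(n,\rho u)\ \text{ in }C([0,T];L^l_{\rm weak}(K)).
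\end{gather*}
Since $L^l$ is locally compactly embedded in $H^{-1}$, the products $n_ju_j$ and $\rho_ju_j\otimes u_j$ converge in distributions to $nu$ and $\rho u\otimes u$. The limit is axisymmetric, and it solves both continuity equations in $\R^3$ with initial values $\rho_0$ and $n_0$. By \eqref{Lp}, $\rho$ and $n$ belong to $L^p_{\loc}([0,T]\times\cO)$, so Lemma \ref{le:DL} applies in $\cO$. By lower semicontinuity, $\rho|u|^2\in L^\infty(0,T;L^1)$, and \eqref{w3} holds for $\rho|u_h|$.

The next lemma takes the place of an $L^2$ bound near the axis.

\begin{lemma}\label{le:axis}
Let $W\in L^\infty(0,T;L^1(\R^3))$ satisfy $|W|\le C\rho$. Suppose that $W_t+\dv(Wu)\le0$ in $\cO$, with initial value $W_0\in L^1(\R^3)$. Then
\[
\int_{\R^3}W(t)\le\int_{\R^3}W_0\quad\text{for a.e. }t.
\]
\end{lemma}

\begin{proof}
Let $\zeta$ be smooth and non-increasing, with $\zeta=1$ on $[0,1]$ and $\zeta=0$ on $[2,\infty)$. Take $\phi=\zeta(|x|/R)\big(1-\zeta(r/\sigma)\big)$. For a.e.\ $t$,
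\begin{align*}
\int W(t)\phi-\int W_0\phi&\le\frac C\sigma\int_0^T\!\!\int_{\{|x|\le2R,\ r<2\sigma\}}\rho|u_h|+\frac CR\int_0^T\!\!\int_{\R^3}|W|^{1/2}\sqrt\rho\,|u|\\
&\le C(R)\sigma^\kappa+\frac CR .
\end{align*}
Let $\sigma\to0$, and then $R\to\infty$.
\end{proof}

\subsection{Identification of the pressure and the tension}

\begin{lemma}\label{le:ratio}
We have $n=\rho s$, identity \eqref{frozen} holds, and the sequence satisfies \eqref{vrh}.
\end{lemma}

\begin{proof}
The functions $w_j=\rho_js_j^2=\rho_j^{1-2/k}(\rho_j|s_j|^k)^{2/k}$ are locally bounded in a Lebesgue space with exponent greater than one. So they have a weak limit $w$, and $w\in L^\infty(0,T;L^1(\R^3))$ by \eqref{unif}. The first part of Lemma \ref{le:vr} gives $n=\rho s$ and $\rho s^2\le w$.

Let $g\in C_c^\infty(\R\setminus\{0\})$ and $W=\rho g(s)$. Then $|W|\le C\min\{\rho,w\}$. By Lemma \ref{le:DL}, $W$ solves the continuity equation in $\cO$ with initial value $\rho_0g(s_0)$. Applying Lemma \ref{le:axis} to $W$ and to $-W$ proves \eqref{frozen}. Now let $g(z)$ increase to $z^2$ along a sequence of such functions. For a.e.\ $t$ we obtain
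\[
\int_{\R^3}\rho s^2(t)=\int_{\R^3}\rho_0s_0^2\ge\int_{\R^3}\rho_js_j^2(t),
\]
where the inequality comes from \eqref{mom} and \eqref{d1}. This implies \eqref{vrh}.
\end{proof}

\begin{lemma}\label{le:sign}
We have $\ov{\rho\dv u}\ge\rho\dv u$ a.e.\ in $(0,T)\times\cO$.
\end{lemma}

\begin{proof}
By \eqref{w1} and \eqref{Lp}, Lemma \ref{le:flux} applies in $\cO$ with $F_j=-n_j^2x_h$. The artificial pressure vanishes in the limit, so
\begin{align*}
\nu\big(\ov{T_M(\rho)\dv u}-\ov{T_M(\rho)}\dv u\big)={}&\big(\ov{\rho^\gamma T_M(\rho)}-\ov{\rho^\gamma}\;\ov{T_M(\rho)}\big)\\
&+\frac{r^2}{2}\big(\ov{n^2T_M(\rho)}-\ov{n^2}\;\ov{T_M(\rho)}\big).
\end{align*}
The first bracket on the right is non-negative by \eqref{mono}. The second is non-negative by Lemma \ref{le:ratio} and \eqref{vr2}, applied with $q=\infty$ on compact subsets of $[0,T]\times\cO$. On each such subset, \eqref{Lp} gives $\|T_M(\rho_j)-\rho_j\|_{L^2}\le CM^{1-p/2}$. We may therefore let $M\to\infty$.
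\end{proof}

\begin{lemma}\label{le:strong}
Along a subsequence, $\rho_j\to\rho$ and $n_j\to n$ a.e.\ in $(0,T)\times\R^3$.
\end{lemma}

\begin{proof}
We pass to the limit in $\cO$ in the equation
\[
(\rho_j\log\rho_j)_t+\dv(\rho_j\log\rho_j\,u_j)+\rho_j\dv u_j=0 .
\]
Locally in $\cO$, the last term is bounded in $L^{2p/(p+2)}$, and $\frac{2p}{p+2}>1$. Hence $\rho_j\log\rho_j$ converges locally in $C([0,T];L^{\gamma_1}_{\rm weak})$ for $\frac65<\gamma_1<\gamma$, which identifies the limit of the flux. By \eqref{d2}, the initial values converge to $\rho_0\log\rho_0$.

We subtract the equation for $\rho\log\rho$ given by Lemma \ref{le:DL}(i). The defect $D=\ov{\rho\log\rho}-\rho\log\rho\ge0$ belongs to $L^2_{\loc}([0,T]\times\cO)$ by \eqref{Lp}. By Lemma \ref{le:sign}, it satisfies
\[
D_t+\dv(Du)=\rho\dv u-\ov{\rho\dv u}\le0\quad\text{in }\cO,\qquad D|_{t=0}=0.
\]
Set $W=\rho\arctan(D/\rho)$. Then $0\le W\le\min\{2\rho,D\}$. By Lemma \ref{le:DL}(ii), $W_t+\dv(Wu)\le0$ in $\cO$, with zero initial value.

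We check that $W\in L^\infty(0,T;L^1(\R^3))$. If $\rho_\infty=0$, this follows from the bound on the mass. If $\rho_\infty>0$, let $\Lambda(z)=z\log(z/\rho_\infty)-z+\rho_\infty$. Then $0\le\Lambda\le CH$ and $D=\ov{\Lambda(\rho)}-\Lambda(\rho)\le\ov{\Lambda(\rho)}$, so the claim follows from the energy bound.

Lemma \ref{le:axis} now gives $W=0$, that is, $D=0$ on $\{\rho>0\}$. By strict convexity, $\rho_j\to\rho$ locally in measure on this set. On $\{\rho=0\}$ the same is true because $\rho_j\ge0$ and $\rho_j\rightharpoonup0$. Finally, \eqref{vr1} shows that $n_j\to s\rho=n$ locally in measure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By a diagonal argument, the limit is defined for all $t>0$. Lemma \ref{le:strong}, \eqref{equi} and Vitali's theorem give
\[
P_j\to\rho^\gamma+\tfrac12r^2n^2,\qquad n_j^2x_h\to n^2x_h\qquad\text{in }L^1((0,T)\times K)
\]
for every compact $K\subset\R^3$. Hence $(\rho,n,u)$ solves \eqref{red} in all of $\R^3$, with initial value $(\rho_0,n_0,m_0)$. By Lemma \ref{le:red}, the triple $(\rho,u,B)$ with $B=n\xi=\rho s\xi$ solves \eqref{MHD}--\eqref{data}.

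The renormalized equation \eqref{ren} passes to the limit because $\rho_j\to\rho$ a.e. The energy inequality \eqref{EI} follows from Proposition \ref{pr:delta}, \eqref{d2} and lower semicontinuity. Identity \eqref{frozen} is part of Lemma \ref{le:ratio}. Since $|B|^2/r=rn^2$, estimate \eqref{extra} follows from \eqref{w1}, \eqref{Lp}, \eqref{w2} and Fatou's lemma.
\end{proof}

\end{document}
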